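\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\hG}{\hat G}

\title{Critical $Sp(2M)$ Models and Emergent $OSp(1|2M)$ Symmetry for All $M$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cubic $Sp(2)$ model in $6-\eps$ dimensions has an IR stable fixed point where its symmetry grows to the supergroup $OSp(1|2)$. Similar fixed points are known for $Sp(4)$ and $Sp(6)$, and they have been proposed to be the first members of an infinite sequence. We establish the entire sequence within the $\eps$ expansion. For every $M$, the $Sp(2M)$ invariant theory of $2M$ anti-commuting scalars and one commuting scalar, with interactions of order $2M+1$, has an $OSp(1|2M)$ invariant fixed point at imaginary coupling just below its upper critical dimension. We diagonalize the leading order stability matrix for general $M$, and prove that all of its $M+1$ eigenvalues are positive. Thus, the supergroup symmetry is emergent for all $M$. We also find the leading anomalous dimension of the fields and the sphere free energy. The $F$-theorem inequality holds when $M$ is odd and fails when $M$ is even. For $M=1$ we show that the agreement with the $q\to0$ Potts model holds diagram by diagram, and therefore to all orders in $\eps$.
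\end{abstract}

\tableofcontents

\section{Introduction and Summary}

When an $O(N)$ model is continued to a negative even number of components, it becomes a local theory of anti-commuting scalars with symplectic symmetry \cite{LeClair}. Such theories are not unitary, but they govern the statistics of random trees and forests \cite{Caracciolo}, and they have been proposed as duals of higher spin gravity in de Sitter space \cite{AHS}. To extend this proposal to $dS_6$, Fei, Giombi, Klebanov and Tarnopolsky \cite{FGKT} coupled $N$ anti-commuting fields $\chi^i$ to a commuting field $\sigma$:
\be
S=\int d^dx\left(\frac12\Omega_{ij}\partial_\mu\chi^i\partial^\mu\chi^j+\frac12(\partial_\mu\sigma)^2+V(\sigma,\chi^2)\right),\qquad \chi^2\equiv\Omega_{ij}\chi^i\chi^j\ .
\label{action}
\ee
For $V=\frac12g_1\sigma\chi^2+\frac16g_2\sigma^3$ they found an IR stable fixed point in $6-\eps$ dimensions, with imaginary couplings. For $N=2$ it lies on the line $g_2=2g_1$, where $Sp(2)$ is enlarged to $OSp(1|2)$, and the three loop dimension of $\sigma$ was found to agree with that in the $q\to0$ Potts model. Cubic theories have since been renormalized to four, five and six loops \cite{Gracey4,KP,BGKS,Schnetz}. The comparison with the Potts model was extended to four loops in \cite{Klebanov}, and the sphere free energy was taken to the next order in \cite{GHKKS}.

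With cubic interactions, the enhancement does not occur for any larger $N$. Klebanov \cite{Klebanov} proposed that for $N=2M$ it occurs with interactions of order $2M+1$,
\be
V=\sum_{i=0}^M h_i\,\sigma^{2M+1-2i}(\chi^2)^i\ ,\qquad d=d_c-\eps\ ,\qquad d_c=2\,\frac{2M+1}{2M-1}\ .
\label{general}
\ee
He observed that, since $(\chi^2)^{M+1}=0$, this family contains the $OSp(1|2M)$ invariant polynomial
\be
V=\lambda\,(\sigma^2+\chi^2)^{M+\frac12}\ .
\label{symmetric}
\ee
Using the $O(N)$ beta functions of Gracey \cite{GraceyRat}, he found an IR stable fixed point of this form for $M=2$ and an IR fixed point for $M=3$. The analogous enhancement in Wess-Zumino models was studied in \cite{GraceyWZ}, for superpotentials up to ninth order. For the scalar models the case by case approach soon becomes unwieldy: at $M=4$ the calculation in \cite{GraceyRat} involves over $40000$ graphs for each of five couplings. As far as we know, neither the sign of $\lambda_*^2$ nor the stability of the fixed point has been determined for general $M$. Stability is what makes the symmetry emergent, since an unstable fixed point could be reached only by tuning the ratios of the $h_i$. In a non-unitary theory neither property is automatic, and the diagrams do contribute with both signs.

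In this paper we settle both questions. Our main result is the following.

\medskip
\noindent{\it For every $M\geq1$, the theory (\ref{general}) in $d_c-\eps$ dimensions has a fixed point of the form (\ref{symmetric}), with imaginary $\lambda_*\sim\sqrt\eps$, to all orders in $\eps$. All $M+1$ eigenvalues of the stability matrix $\partial\beta_i/\partial h_j$ at this fixed point are positive at leading order in $\eps>0$.}
\medskip

\noindent As in \cite{FGKT,Klebanov}, the relevant terms of lower degree in the potential are tuned to zero. The fixed point coupling, the anomalous dimension and the eigenvalues are given for all $M$ by (\ref{fixed}) and (\ref{omega}). The main step is to perform the sums over field indices once and for all; the answer is the polynomial (\ref{Psi}) in two auxiliary variables. Stability then follows from positivity properties of this polynomial, which we prove in section \ref{sec:stab}. For $M\leq3$ our formulae reproduce the results of \cite{FGKT,Klebanov}.

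We also compute the leading change of $\tilde F=\sin(\frac{\pi d}{2})\log Z_{S^d}$ \cite{GK} along the flow from the free theory. It was noted in \cite{FGKT} that the cubic $Sp(N)$ models obey $\tilde F_{\rm UV}>\tilde F_{\rm IR}$, and the question was raised why non-unitary theories should do so. We find that the inequality holds for odd $M$ and is reversed for even $M$. It is therefore not a general property of IR stable fixed points with symplectic symmetry.

Finally, we return to $M=1$. The lattice identity of \cite{Caracciolo} leads one to expect that the agreement with the $q\to0$ Potts model persists to all loop orders, and in section \ref{sec:potts} we give a short proof of this.

\section{The IR fixed points for general $M$}

Throughout the paper we use the notation
\be
\ell=2M+1\ ,\qquad \nu=\frac\ell2\ ,\qquad \delta=\frac1{\nu-1}\ ,\qquad
a_r=\frac{\Gamma(\delta(\nu-r))}{\Gamma(\delta r)}\ ,\qquad b_r=\binom{\nu}{r}\ ,
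\ee
so that $d_c=\ell\delta=2+2\delta$. We set $a_0=0$. The numbers $a_r$ are positive for $1\le r\le M$ and negative for $M+1\le r\le\ell-2$. The numbers $b_r$ are positive for $r\le M+1$ and alternate in sign from there on.

We collect the fields into $\Phi^a=(\sigma,\chi^i)$, and write $R^2=\Phi\cdot\Phi=\sigma^2+\chi^2$ and $\nabla=\partial/\partial\Phi$. The index contractions are those of an $O(n)$ vector with $n=1-2M$. For three potentials we define
\be
[V_1,V_2,V_3]_{rst}=(\nabla_1\cdot\nabla_2)^r(\nabla_2\cdot\nabla_3)^s(\nabla_3\cdot\nabla_1)^t\,V_1(\Phi_1)V_2(\Phi_2)V_3(\Phi_3)\Big|_{\Phi_i=\Phi}\ .
\ee

The leading order renormalization of odd potentials has been studied in \cite{GraceyRat,Codello,JackJones}. We rederive it here for arbitrary $\ell$ to fix the normalizations. At $d=d_c$ the propagator is $C/|X|^{2\delta}$ with $C=\Gamma(\delta)/(4\pi^{d/2})$, and the unit sphere $S^{d-1}$ has volume $S_d=1/(2\delta C)$. In dimensional regularization, a bundle of $r$ lines joining two vertices is divergent only if $2\delta r-d$ is a non-negative even integer. For $r<\ell$ this happens only at $r=\ell-1$, where the bundle is proportional to $|X|^{-d-2}$. Expanding the external fields to second order in $X$, we obtain
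\be
\gamma_{ab}=\frac{C^{\ell-1}S_d}{4d\,(\ell-1)!}\,g_{aI}g_{bI}=\frac{C^{\ell-2}}{8\delta^2}\,\frac{g_{aI}g_{bI}}{\ell!}\ .
\ee
Here $g$ is the tensor of $\ell$-th derivatives of $V$, and $I$ stands for $\ell-1$ indices.

The first vertex divergence comes from triangles whose sides are bundles of $r,s,t\geq1$ lines, with $r+s+t=\ell$. They have no subdivergences. Each ordered triple contributes to the effective potential $[V,V,V]_{rst}/(6\,r!s!t!)$ times
\be
\int\frac{C^\ell\, d^dX\,d^dY}{|X|^{2\delta r}|Y|^{2\delta s}|X-Y|^{2\delta t}}
=C^\ell\pi^{d/2}a_ra_sa_t\int\frac{d^dX}{|X|^d}
=\frac{C^{\ell-2}}{8\delta^2}\,\Gamma(1+\delta)\,a_ra_sa_t\log\frac\Lambda\mu\ ,
\ee
where we used the standard convolution of two powers. Absorbing the positive factor $C^{\ell-2}/(8\delta^2)$ into the square of the couplings, we have $\gamma_{ab}=g_{aI}g_{bI}/\ell!$ and
\be
\beta_V=-\frac{\ell-2}{2}\eps V+\gamma_{ab}\Phi^a\nabla_bV-\frac{\Gamma(1+\delta)}{6}\sum_{\substack{r+s+t=\ell\\ r,s,t\geq1}}\frac{a_ra_sa_t}{r!s!t!}[V,V,V]_{rst}\ .
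\label{beta}
\ee
The second term may also be written as $[V,V,V]_{1,0,\ell-1}/\ell!$.

\subsection{Summing over the field indices}

To linearize (\ref{beta}) around $V=\lambda R^\ell$ we need $[V,V,O]_{rst}$ for any $Sp(2M)$ singlet $O$ of degree $\ell$. The calculation is possible because $R^\ell=R^{2-n}$ is harmonic, $\nabla^2R^\ell=0$. This allows us to use the classical relation between harmonic polynomials and Gegenbauer polynomials.\footnote{For harmonic polynomials of commuting and anti-commuting variables, see \cite{DeBie}. The facts we need are derived below.} We write the latter in the homogeneous form
\be
\big[(1+ux)(1+uy)\big]^\nu=\sum_{k\geq0}u^kG_k(x,y)\ ,\qquad G_k=\sum_{s+t=k}b_sb_t\,x^sy^t\ ,
\label{G}
\ee
and for $k\le\ell$ define $\hG_k=G_k/\binom{\ell}{k}$, so that $\hG_k(1,1)=1$. They satisfy
\begin{align}
\hG_k(w+x,w+y)&=\sum_{i=0}^k\binom ki w^{k-i}\,\hG_i(x,y)\ ,\label{shift}\\
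(\ell-k+1)\,\hG_k&=(\nu-k+1)(x+y)\,\hG_{k-1}+(k-1)\,xy\,\hG_{k-2}\ .\label{rec}
\end{align}
The first is the Taylor expansion that follows from $(\partial_x+\partial_y)\hG_k=k\hG_{k-1}$. The second comes from differentiating (\ref{G}) with respect to $u$.

A singlet of degree at most $\ell$ is the same as a symmetric polynomial in $z_\pm=\sigma\pm i\rho$, where $\rho^2=\chi^2$. Let $e$ be the point $\sigma=1$, $\chi=0$. The singlets $Y_k=\hG_k(z_+,z_-)$ are harmonic, because their generating function (\ref{G}) is $R^\ell$ evaluated at $e+u\Phi$. Furthermore,
\be
\nabla_\chi^2\,(\chi^2)^i=4i(i-1-M)(\chi^2)^{i-1}
\label{lapchi}
\ee
is non-zero for $1\le i\le M$, so a harmonic singlet of given degree is determined by its value at $e$. As a basis for the couplings (\ref{general}) we take
\be
O_j=R^{2j}Y_{\ell-2j}\ ,\qquad j=0,\ldots,M\ ,
\ee
with $O_0=R^\ell$ and $O_j(e)=1$. From $\nabla^2(R^{2i}Y_k)=4i(i+k-\nu)R^{2i-2}Y_k$ we find
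\be
(\nabla^2)^qO_j=4^q\,(q!)^2\binom jq\binom{\nu-j}{q}R^{2j-2q}\,Y_{\ell-2j}\ .
\label{lapO}
\ee
In particular, $R^2\nabla^2O_j=4j(\nu-j)O_j$, and these eigenvalues are distinct because $\nu$ is not an integer. On polynomials of fixed degree, $R^2\nabla^2$ is the Casimir operator of $OSp(1|2M)$ up to a constant, so it commutes with the invariant map $O\mapsto[V,V,O]_{rst}$. Hence each $O_j$ is an eigenvector of this map, and the eigenvalue is found by evaluating at $\Phi=e$. We do this in three steps, for any $r,s,t\geq0$ with $m\equiv s+t=\ell-r$.

First, we contract the two invariant vertices:
\be
(\nabla_1\cdot\nabla_2)^rR_1^\ell R_2^\ell=N_r\,\hG_m(A_+,A_-)\ ,\qquad A_++A_-=2\Phi_1\cdot\Phi_2\ ,\quad A_+A_-=R_1^2R_2^2\ .
\label{step1}
\ee
Both sides are invariant and have degree $m$ in $\Phi_2$, so it suffices to compare them at $\Phi_2=e$. There both are harmonic singlets of degree $m$ in $\Phi_1$, and must be proportional. At $\Phi_1=\Phi_2$ harmonicity turns the left side into $(\frac12\nabla^2)^rR^{2\ell}$, which gives
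\be
N_r=2^r\,r!\,b_r\,\frac{\ell!}{m!}\ .
\ee

Second, we attach the remaining lines. Let $p=(p_\sigma,p_\chi)$ stand for $\nabla_3$. Acting with $(p\cdot\nabla_1)^t(p\cdot\nabla_2)^s$ at $e$ gives $s!t!$ times the coefficient of $x^ty^s$ in (\ref{step1}) at $\Phi_1=e+xp$, $\Phi_2=e+yp$. At these points
\be
A_\pm=1+xy\,p^2+X_\pm\ ,\qquad X_\pm=(x+y)\,p_\sigma\pm i(x-y)\sqrt{p_\chi^2}\ .
\ee
By (\ref{shift}), the part of $\hG_m(A_+,A_-)$ of total degree $m$ in $x,y$ is
\be
\sum_q\frac{m!}{(q!)^2(m-2q)!}\,(xy\,p^2)^q\,\hG_{m-2q}(X_+,X_-)\ .
\label{step2}
\ee

Third, we let this operator act on $O_j$. Using (\ref{shift}) again,
\be
\hG_k(X_+,X_-)=\sum_i\binom k{2i}\hG_{2i}(1,-1)\,\big[(x+y)p_\sigma\big]^{k-2i}\big[-(x-y)^2p_\chi^2\big]^i\ .
\ee
Here $\hG_{2i}(1,-1)=(-1)^ib_i/\binom{\ell}{2i}=(\frac12)_i/(-M)_i$ in terms of Pochhammer symbols, while (\ref{lapchi}) gives $(\nabla_\chi^2)^i(\chi^2)^i=4^i\,i!\,(-M)_i$. The product of these two numbers is $(2i)!$. Thus, on singlets at $\chi=0$, the operator $\hG_{2i}(1,-1)(\nabla^2_\chi)^i$ acts as $\partial_\rho^{2i}$, and $\hG_k(X_+,X_-)$ acts as
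\be
\big[(x+y)\partial_\sigma+i(x-y)\partial_\rho\big]^k=2^k\,(y\,\partial_{z_+}+x\,\partial_{z_-})^k\ .
\ee
Applied to a singlet $f(z_+,z_-)$ at $e$, this gives $2^kk!$ times the degree $k$ part of $f(1+x,1+y)$. We use it with $k=m-2q$ and $f$ given by (\ref{lapO}).

Putting the three steps together, and defining $\alpha=2^\ell\,\ell!\,\lambda^2$, we arrive at
\be
[V,V,O_j]_{rst}=\alpha\;r!\,s!\,t!\;b_r\,c^{(j)}_{st}\,O_j\ .
\label{master}
\ee
The $c^{(j)}_{st}$ are the coefficients of the symmetric polynomial
\be
\Psi_j(x,y)=\sum_{s,t}c^{(j)}_{st}x^sy^t=P_j\,E_{\ell-2j}\ ,
\label{Psi}
\ee
where, with $U=1+x+y$ and $Z=(1+x)(1+y)=U+xy$,
\begin{align}
E_k&=\hG_k(1+x,1+y)=\sum_{i=0}^k\binom ki\hG_i(x,y)\ ,\label{E}\\
P_j&=\sum_{q=0}^j\binom jq\binom{\nu-j}q(xy)^qZ^{j-q}=\sum_{I=0}^jp_I\,(xy)^IU^{j-I}\ ,\qquad p_I=\binom jI\binom{\nu-j+I}{I}\ .\label{P}
\end{align}
The second form of $P_j$ follows from the Vandermonde identity. Note that all $p_I$ are positive, and that $c^{(0)}_{st}=b_sb_t$.

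\subsection{Operator dimensions}

The results are expressed through the finite sums
\be
K_j=\frac{\Gamma(1+\delta)}6\sum_{\substack{r+s+t=\ell\\ r,s,t\geq1}}a_ra_sa_t\,b_r\,c^{(j)}_{st}\ ,
\label{K}
\ee
and the numbers $\kappa_j=c^{(j)}_{0,\ell-1}$. Since $\Psi_j(0,y)$ has degree $\ell-j$, the latter are
\be
\kappa_0=b_{\ell-1}\ ,\qquad \kappa_1=b_{\ell-2}\Big/\binom\ell2\ ,\qquad \kappa_j=0\quad\text{for } j\geq2\ .
\ee
On the invariant line $\gamma_{ab}=\gamma\,\delta_{ab}$, and (\ref{master}) with $(r,s,t)=(1,0,\ell-1)$ gives $\gamma=\alpha\kappa_0/(2\ell)$. Then (\ref{beta}) becomes
\be
\beta_\lambda=-\frac\lambda2\Big[(2M-1)\eps+(2K_0-\kappa_0)\,\alpha+\mathcal O(\alpha^2)\Big]\ .
\label{betalambda}
\ee
We show in section \ref{sec:stab} that $2K_0-\kappa_0>0$ for all $M$. There is therefore a fixed point at imaginary $\lambda$, where $\Delta_\sigma=\Delta_\chi=\frac d2-1+\gamma_*$ and
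\be
\alpha_*=-\frac{2M-1}{2K_0-\kappa_0}\,\eps+\mathcal O(\eps^2)\ ,\qquad
\gamma_*=-\frac{2M-1}{2(2M+1)}\,\frac{\kappa_0}{2K_0-\kappa_0}\,\eps+\mathcal O(\eps^2)\ .
\label{fixed}
\ee
The sign of $\gamma_*$ is $(-1)^M$. Since $R^\ell$ is the only $OSp(1|2M)$ invariant of degree $\ell$, the line (\ref{symmetric}) is preserved by the RG flow at every order. The bracket in (\ref{betalambda}) is a real power series in $\alpha$ with a non-zero linear term, so its zero extends uniquely to a real power series $\alpha_*(\eps)$.

Now we perturb $V$ by $O_j$. The last term of (\ref{beta}) varies by $-3\alpha K_jO_j$. The second term varies by $\ell\gamma O_j$, plus a piece coming from the change of $\gamma_{ab}$. Because $\nabla_bV$ is proportional to $\Phi_b$, the two factors of $g$ in $\gamma_{ab}$ contribute equally to this piece, and it equals $2[V,V,O_j]_{1,0,\ell-1}/\ell!=\alpha\kappa_jO_j$. Using the fixed point equation, the eigenvalue of the stability matrix is $\alpha_*(K_0+\kappa_j-3K_j)$, that is,
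\be
\omega_j=\Delta_{O_j}-d=(2M-1)\,\frac{3K_j-K_0-\kappa_j}{2K_0-\kappa_0}\,\eps+\mathcal O(\eps^2)\ ,\qquad j=0,\ldots,M\ .
\label{omega}
\ee
The operators with $j\geq1$ break $OSp(1|2M)$ to $Sp(2M)$.

For $M=1$ we have $K_j=\frac12c^{(j)}_{11}$, which gives $K_0=\frac98$ and $K_1=\frac54$, while $\kappa_0=\frac38$ and $\kappa_1=\frac12$. For $M=2$,
\be
K_j=b_1c^{(j)}_{22}+2b_2c^{(j)}_{12}-\tfrac13\big(b_3c^{(j)}_{11}+2b_1c^{(j)}_{13}\big)\ ,\qquad
(K_0,K_1,K_2)=\Big(\frac{3125}{128},\frac{2245}{64},\frac{755}{24}\Big)\ ,
\ee
while $\kappa_0=-\frac5{128}$ and $\kappa_1=\frac1{32}$. The exponents for $M\le3$ are listed in Table \ref{tab}. The three values of $\gamma_*$ agree with those found in \cite{FGKT,Klebanov}. For $M=1$ and $M=2$, the $\omega_j$ agree with the eigenvalues obtained by linearizing the beta functions displayed in \cite{FGKT} and \cite{Klebanov}, respectively.

\begin{table}[h]
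\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|l}
$M$&$d_c$&$\gamma_*/\eps$&$\omega_0/\eps,\ldots,\omega_M/\eps$\\ \hline
1&$6$&$-1/30$&$1,\ \ 17/15$\\
2&$10/3$&$1/4170$&$3,\ \ 3447/695,\ \ 597/139$\\
3&$14/5$&$-5.50241\times10^{-6}$&$5,\ \ 11.39,\ \ 12.87,\ \ 8.64$
\end{tabular}
\caption{Leading order exponents at the $OSp(1|2M)$ fixed points.}
\label{tab}
\end{table}

\subsection{Sphere free energies}

Consider a CFT perturbed by $g\int O$, where $O$ has dimension $\Delta=d-\eps'$ with small $\eps'$, and two-point function $C_O/|X|^{2\Delta}$. At leading order in conformal perturbation theory \cite{KPS,GK,GenF},
\be
\frac{\partial\tilde F}{\partial g}=\frac{2\pi^{d+1}}{\Gamma(d+1)}\,C_O\,\beta(g)\ .
\ee
The term linear in $g$ comes from the integrated two-point function. The first non-linear term is then fixed by the vanishing of $\langle O\rangle$ on the sphere at the fixed point. For a beta function of the form $-\eps'g+bg^3$, integration gives
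\be
\tilde F_{\rm IR}-\tilde F_{\rm UV}=-\frac{\pi^{d+1}}{2\Gamma(d+1)}\,\eps'\,C_O\,g_*^2\ .
\ee
In our case $\eps'=(2M-1)\eps/2$. In the original normalization of the couplings,
\be
C_O\,g^2=\frac{C^\ell}{\ell!}\,g_{aI}g_{aI}=8\delta^2C^2\,(1-2M)\,\gamma\ ,
\ee
and therefore
\be
\tilde F_{\rm IR}=\tilde F_{\rm UV}+\frac{\pi(2M-1)^2\,\Gamma(d_c/2)^2}{8\,\Gamma(d_c+1)}\,\gamma_*\,\eps+\mathcal O(\eps^3)\ .
\ee
For $M=1$ the correction is $-\pi\eps^2/43200$, as found in \cite{FGKT}. In general it has the sign of $\gamma_*$. Thus $\tilde F_{\rm UV}>\tilde F_{\rm IR}$ for all odd $M$, and $\tilde F_{\rm UV}<\tilde F_{\rm IR}$ for all even $M$.

\section{Symmetry enhancement for all $M$}
\label{sec:stab}

To complete the proof of the main result we must show that
\be
2K_0>\kappa_0\ ,\qquad 3K_j>K_0+\kappa_j\quad\text{for } j=1,\ldots,M\ .
\label{goal}
\ee
For $M=1$ this follows from the values given above, so we take $M\geq2$. For a polynomial $f=\sum f_{st}x^sy^t$ and $2\le m\le2M$, define
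\be
L_m(f)=\sum_{\substack{s+t=m\\ s,t\geq1}}a_sa_t\,f_{st}\ .
\ee
Then (\ref{K}) takes the form
\be
K_j=\sum_{r=1}^{\ell-2}\tau^{(j)}_r\ ,\qquad \tau_r^{(j)}=\frac{\Gamma(1+\delta)}6\,a_rb_r\,L_{\ell-r}(\Psi_j)\ .
\label{tau}
\ee
We first show that each term with $r\le M$ is positive and is at least half of its value at $j=0$. We then show that the terms with $r>M$ are too small to change the conclusion.

\subsection{A positivity property}

In this subsection and the next one, $1\le r\le M$, so that $m=\ell-r$ lies in the range $M+1\le m\le2M$. Any symmetric homogeneous polynomial $f$ of degree $k$ can be expanded in the polynomials
\be
B^{k}_t=\sum_{i=k-t}^{t}x^iy^{k-i}\ ,\qquad \frac k2\le t\le k\ .
\ee
The coefficient of $B^k_t$ equals the coefficient of $x^{t+1}y^{k-t}$ in $(x-y)f$. We claim that
\be
L_m(B^m_t)>0\ \ \text{for all } t\ ,\qquad L_m(B^m_{t+1})\le L_m(B^m_t)\ \ \text{for } t\geq M\ .
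\label{box}
\ee
For $t\le M$ all terms in $L_m(B^m_t)$ are positive. Each further step in $t$ adds two terms that are negative or absent. This gives the second statement, and reduces the first to the positivity of the full sum $\sum_{t=1}^{m-1}a_ta_{m-t}$. Let us write
\be
a_t=\frac{\tilde a_t}{\delta(\nu-t)}\ ,\qquad \tilde a_t=\frac{\Gamma(\delta(2M-t))}{\Gamma(\delta t)}>0\ ,
\label{atilde}
\ee
and set $\mu_t=\tilde a_t\tilde a_{m-t}$ for $1\le t\le m-1$, with $\mu_t=0$ otherwise. Since $(\nu-t)+(\nu-m+t)=r$, partial fractions give
\be
\sum_{t=1}^{m-1}a_ta_{m-t}=\frac2{\delta^2r}\sum_t\frac{\mu_t}{\nu-t}=\frac2{\delta^2r}\sum_{w=\frac12,\frac32,\ldots}\frac{\mu_{\nu-w}-\mu_{\nu+w}}{w}\ .
\label{pairing}
\ee
Treating $t$ as continuous, we have $\partial_t\log\mu_t=\delta\,[H(m-t)-H(t)]$, where $H(t)=\psi(\delta t)+\psi(\delta(2M-t))$ and $\psi$ is the digamma function. The function $H$ is concave and symmetric about $M$. For $t\geq m/2$ the point $t$ is at least as close to $M$ as $m-t$ is, because $m\le2M$. Hence $\mu_t$ is a non-increasing function of $|t-m/2|$. Since $m/2<\nu$, every term on the right of (\ref{pairing}) is non-negative, and the term $w=\nu-1$ is positive. This proves (\ref{box}).

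Next we show that
\be
L_m\big((xy)^I(x+y)^c\,G_k\big)\geq0\qquad\text{for all } I,c,k\geq0 \text{ with } 2I+c+k=m\ .
\label{cone}
\ee
We expand $G_k=\sum_te_tB^k_t$, where
\be
e_t=b_tb_{k-t}-b_{t+1}b_{k-t-1}=\binom{\nu+1}{t+1}\binom{\nu+1}{k-t}\frac{2t+1-k}{\nu+1}\ .
\label{et}
\ee
These coefficients are positive for $t\le M+1$ and alternate from there on. For $t\geq M+1$ they also decrease in magnitude. Indeed, with $w=t-\nu>0$ and $k\le2\nu-1$,
\be
\left|\frac{e_{t+1}}{e_t}\right|=\frac{k-t}{t+2}\cdot\frac{t-\nu}{\nu+2-k+t}\cdot\frac{2t+3-k}{2t+1-k}\le\frac{w}{w+3}\cdot\frac{w+2}{w+1}<1\ .
\ee
Now $xyB^k_t=B^{k+2}_{t+1}$ and $(x+y)B^k_t=B^{k+1}_{t+1}+B^{k+1}_t$, where the last term is absent if $t=k/2$. So (\ref{box}) shows that $v_t=L_m\big((xy)^I(x+y)^cB_t^k\big)$ is always positive. For $t\geq M+1$ no term is absent, and
\be
v_t=\sum_{i=0}^c\binom ci L_m(B^m_{t+I+i})\ ,
\ee
which is non-increasing in $t$. The terms of $\sum_te_tv_t$ with $t\geq M+1$ therefore form an alternating series of decreasing magnitude whose first term is positive. The terms with $t\le M$ are positive, and (\ref{cone}) follows.

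The degree $m$ part of $\Psi_0$ is $G_m$, and its expansion contains terms with $t\le M$. The same argument thus gives
\be
0<L_m(\Psi_0)\le\sum_{t\le M+1}e_t\,L_m(B^m_t)\ ,
\label{upper}
\ee
with $e_t$ evaluated at $k=m$.

\subsection{Comparing different perturbations}

The polynomials $\Psi_j$ with neighboring $j$ are related in a simple way. From the second form in (\ref{P}),
\be
P_{j+1}-ZP_j=(\nu-2j-1)\sum_{I=0}^j\frac{p_I}{I+1}\,(xy)^{I+1}U^{j-I}\ .
\ee
With $k=\ell-2j$, we also have
\be
ZE_{k-2}-E_k=(\nu-2j-1)\sum_{i=2}^k\binom{k-2}{i-2}\frac{(x+y)\hG_{i-1}-2xy\,\hG_{i-2}}{\ell-i+1}\ .
\ee
To see this, note that by (\ref{E}) the degree $i$ part of the left side vanishes for $i=0,1$, and otherwise equals
\be
\frac1{i-1}\binom{k-2}{i-2}\Big[(k-i)(x+y)\hG_{i-1}+(i-1)\,xy\,\hG_{i-2}-(2k-i-1)\hG_i\Big]\ ;
\ee
then eliminate $\hG_i$ using (\ref{rec}). Since $\Psi_{j+1}-\Psi_j=(P_{j+1}-ZP_j)E_{k-2}+P_j(ZE_{k-2}-E_k)$, we obtain
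\be
\frac{\Psi_{j+1}-\Psi_j}{\nu-2j-1}=\sum_{I=0}^j\sum_{i=2}^k\binom{k-2}{i-2}\frac{p_I\,(xy)^IU^{j-I}}{\ell-i+1}\left[(x+y)\hG_{i-1}+\frac{2M-i-2I}{I+1}\,xy\,\hG_{i-2}\right].
\label{diff}
\ee
A term in this sum contributes in degree $m$ only if $i+2I\le m\le2M$, and then both coefficients in the bracket are non-negative. By (\ref{cone}), $L_m$ is non-negative on (\ref{diff}). So $L_m(\Psi_j)$ is non-decreasing in $j$ as long as $2j+1<\nu$, and non-increasing afterwards. In particular,
\be
L_m(\Psi_1)\geq L_m(\Psi_0)\ ,\qquad L_m(\Psi_j)\geq\min\big\{L_m(\Psi_0),L_m(\Psi_M)\big\}\ .
\label{unimodal}
\ee

It remains to bound $L_m(\Psi_M)$. We have $E_1=1+\frac12(x+y)$ and $p_I\geq\binom MI$, so $\Psi_M-Z^ME_1$ is a non-negative combination of the polynomials $(xy)^I(x+y)^c$. By (\ref{cone}), $L_m(\Psi_M)\geq L_m(Z^ME_1)$. Using $2(x-y)E_1=(1+x)^2-(1+y)^2$ and writing $s=m-t$, we find that the coefficient of $B^m_t$ in $Z^ME_1$ is
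\be
\begin{aligned}
e'_t&=\frac12\left[\binom{M+2}{t+1}\binom Ms-\binom M{t+1}\binom{M+2}s\right]\\
&=\binom{M+2}{t+1}\binom{M+2}{s}\frac{(t+1-s)(r+1)}{2(M+1)(M+2)}\geq0\ .
\end{aligned}
\ee
To compare it with (\ref{et}) we use, for $0\le u\le M+2$,
\be
\binom{M+2}u\Big/\binom{\nu+1}u=\prod_{i=M+3-u}^{M+2}\frac{i}{i-\frac12}\geq\prod_{i=M+3-u}^{M+2}\sqrt{\frac{i+\frac12}{i-\frac12}}=\sqrt{\frac{\nu+2}{\nu+2-u}}\ .
\ee
Since $2\sqrt{(\nu+1-t)(\nu+2-s)}\le r+3$, it follows that for $t\le M+1$
\be
\frac{e'_t}{e_t}\geq\frac{r+1}{r+3}\cdot\frac{(\nu+1)(\nu+2)}{(M+1)(M+2)}>\frac12\ .
\ee
Together with (\ref{box}) and (\ref{upper}), this gives $L_m(\Psi_M)\geq\frac12L_m(\Psi_0)$. Let $T_j=\sum_{r=1}^M\tau_r^{(j)}$. Because $a_rb_r>0$ for $r\le M$, all terms of $T_j$ are positive, and (\ref{unimodal}) implies
\be
T_1\geq T_0\ ,\qquad T_j\geq\frac12T_0\quad\text{for all } j\ .
\label{T}
\ee

\subsection{The remaining terms}

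The terms of (\ref{tau}) with $r\geq M$ involve only the coefficients $c_{st}=c^{(j)}_{st}$ with $s+t\le M+1$. These are non-negative by (\ref{E}) and (\ref{P}). Let $D=(1+x)\partial_x+(1+y)\partial_y$. Homogeneity gives $DE_k=kE_k$, while
\be
(D-2j)P_j=(\nu-j)(x+y)\sum_{I=0}^{j-1}\frac{j-I}{I+1}\,p_I\,(xy)^IU^{j-I-1}\ .
\ee
So $(D-\ell)\Psi_j$ also has non-negative coefficients up to degree $M+1$. For $m=s+t\le M$ this says that
\be
(\ell-m)\,c_{st}\le(s+1)\,c_{s+1,t}+(t+1)\,c_{s,t+1}\ .
\label{grow}
\ee
In addition, $0=a_0<a_1<\ldots<a_M$. Indeed, concavity of $\psi$ gives $\partial_t\log a_t\geq-2\delta\,\psi(\delta\nu/2)$, which is positive because $\delta\nu/2\le\frac56$. Multiplying (\ref{grow}) by $a_sa_t$ and summing, we therefore find
\be
(\ell-m)\,L_m(\Psi_j)\le(m+1)\,L_{m+1}(\Psi_j)\ ,\qquad 2\le m\le M\ .
\ee

Now let $M\le r\le\ell-3$. By the log-convexity of $\Gamma$, the ratio $\Gamma(u)/\Gamma(u+\delta)$ decreases with $u>0$. Since $\delta(2M-r-1)\geq\delta$ and $\delta r>1$, (\ref{atilde}) gives
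\be
\left|\frac{a_{r+1}}{a_r}\right|\le\frac{\tilde a_{r+1}}{\tilde a_r}\le\frac{\Gamma(\delta)}{\Gamma(2\delta)}\cdot\frac1{\Gamma(1+\delta)}=\frac2{\Gamma(1+2\delta)}\ .
\ee
Combining the last two bounds with $b_{r+1}/b_r=(\nu-r)/(r+1)$, we obtain
\be
\big|\tau^{(j)}_{r+1}\big|\le\frac2{\Gamma(1+2\delta)}\,\frac{|r-\nu|\,(\ell-r)}{(r+1)^2}\,\big|\tau_r^{(j)}\big|\ .
\ee
Recall that $\Gamma(u)>0.88$ for all $u>0$. For $r>M$ we have $(r-\nu)(\ell-r)\le\nu^2/4$, so the prefactor is less than $1$. For $r=M$ it equals $1/[(M+1)\Gamma(1+2\delta)]$, which is less than $\frac13$; when $M=2$ this uses $\Gamma(7/3)>1$. The terms with $r>M$ thus form an alternating series of decreasing magnitude. Its first term is non-positive and smaller in magnitude than $\frac13\tau_M^{(j)}$. We conclude that
\be
\frac23\,T_j<K_j\le T_j\ ,
\ee
and (\ref{T}) gives
\be
K_1>\frac23K_0\ ,\qquad K_j>\frac13K_0\quad\text{for all } j\ .
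\label{final}
\ee

Since $\kappa_j=0$ for $j\geq2$, this proves (\ref{goal}) for those $j$. For the other two inequalities we keep only the terms $(s,t)=(1,M)$ and $(M,1)$ in $\tau_M^{(0)}$. With $\Gamma(1+\delta)a_1=\delta$ and $a_M=2/\delta$, this gives
\be
K_0>\frac23\,\tau_M^{(0)}\geq\frac{8\nu\,b_M^2}{9\delta}>1\ .
\ee
On the other hand, $|b_r|<1$ for all $r\geq M+1$, so $|\kappa_0|<1$ and $|\kappa_1|<1$. Hence $2K_0>\kappa_0$ and $3K_1>2K_0>K_0+\kappa_1$. This completes the proof of (\ref{goal}). For every $M$, the $OSp(1|2M)$ fixed point lies at imaginary coupling and attracts all nearby theories of the form (\ref{general}).

\section{The $q\to0$ Potts model to all orders}
\label{sec:potts}

The $6-\eps$ expansion of the $q$-state Potts model is generated by $q$ scalar fields $\phi_A$ with $\sum_A\phi_A=0$, canonical kinetic terms, and the potential $\frac g6\sum_A\phi_A^3$. The index sum of every diagram is a rational function of $q$, and this defines the theory at non-integer $q$. Let us single out one of the states, as is customary in studies of the ordered phase \cite{PL}:
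\be
\phi_q=\sqrt{\frac{q-1}q}\,\sigma\ ,\qquad \phi_A=\varphi_A-\frac{\sigma}{\sqrt{q(q-1)}}\quad(A<q)\ ,\qquad \sum_{A<q}\varphi_A=0\ .
\ee
This change of variables is orthogonal, $\sum_A\phi_A^2=\sigma^2+\varphi^2$, where $\varphi^2=\sum_{A<q}\varphi_A^2$. In terms of $g_1=-g/\sqrt{q(q-1)}$ the potential becomes
\be
V=\frac12g_1\,\sigma\varphi^2+\frac16(2-q)\,g_1\,\sigma^3-\frac16\sqrt{q(q-1)}\;g_1\sum_{A<q}\varphi_A^3\ .
\label{potts}
\ee
The two sets of Feynman rules agree for all integers $q\geq3$, so they give the same rational functions.

The propagator of $\varphi$ carries the factor $\delta_{AB}-\frac1{q-1}$. All sums over its indices are therefore polynomials in $q-1$ and $(q-1)^{-1}$, and are finite at $q=0$. When $q\to0$ at fixed $g_1$, every diagram containing the last vertex in (\ref{potts}) vanishes. In the other diagrams each closed $\varphi$ loop gives $q-2\to-2$, and the $\sigma^3$ coupling tends to $2g_1$. These are the Feynman rules of the cubic $Sp(2)$ model at $g_2=2g_1$.

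The argument does not involve the loop integrals, so it applies both in flat space and on the sphere. It covers the vacuum diagrams and the correlators of the order parameter $\sigma$, with any number of insertions of $\sum_A\phi_A^2$, which turns into $\sigma^2+\chi^2$. The minimal subtraction counterterms of the two theories then agree as well. Since the one loop coefficient of the beta function of $g_1$ is non-zero at $q=0$, each coefficient in the $\eps$ expansion of $(g_1^*)^2$ is continuous there. We conclude that the dimensions of $\sigma$ and $\sigma^2+\chi^2$, the exponent $\omega_0$, and $\tilde F$ in the $OSp(1|2)$ model equal those of the $q\to0$ Potts model to all orders in $\eps$. The relation $g^2=q(q-1)g_1^2$ also accounts for the imaginary coupling: it corresponds to a real Potts coupling when $q$ approaches zero from above.

Our results concern the $\eps$ expansion, and they do not show that the fixed points survive at finite $\eps$. Nor do they decide the proposal of \cite{Klebanov} that the fixed points with $M>1$ describe the sigma models with target space $H^{0|2M}$. The most accessible case is $M=2$, where $d=3$ corresponds to $\eps=1/3$. It would be interesting to find the next order corrections to (\ref{omega}) in that model, and to look for its emergent $OSp(1|4)$ symmetry in a lattice system that has only $Sp(4)$.

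\end{document}
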